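\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf k}
\newcommand{\bc}{\mathbf c}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\mgg}{\mathcal M_{\Gm}^{\Gm}}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\Btop}{\mathcal B^{\mathrm{top}}_{f,0}}
\newcommand{\Bmot}{\mathcal B^{\mathrm{mot}}_{f,0}}
\newcommand{\BNew}{\mathcal B^{\mathrm{Newton}}_{f,0}}
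\newcommand{\gen}{\mathrm{gen}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\title[Motivic Milnor fibers by toric modifications]{Motivic Milnor fibers of rational functions in two variables by toric modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f=P/Q$ be a rational function in two variables over an algebraically closed field of characteristic zero. Cassou-Nogu\`es and Raibaut computed the motivic Milnor fibers of $f$ at an indeterminacy point by the Newton algorithm. For a complex pencil with isolated singularities, they also identified the topological, motivic and Newton bifurcation sets. We give short proofs of both results. The first is read on one toric modification, the second on the blow-up of the base points of the pencil. An example shows that one clause in the definition of the Newton bifurcation set has to be amended.
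\end{abstract}

\maketitle

\section*{Introduction}

Consider two polynomials $P,Q\in\CC[x,y]$ with a common zero, which we place at the origin, and put $f=P/Q$. Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM98,GLM01} attached to each value $c\in\PP^1$ a Milnor fiber of $f$ at the origin. They showed that the germ of $f$ is a trivial fibration around all but finitely many values. The exceptions form the \emph{topological bifurcation set} $\Btop$. The corresponding question for the pencil $aP+bQ=0$ is studied in \cite{LW,DM,ALM}.

Building on the work of Denef--Loeser \cite{DL98,DL99} and Guibert--Loeser--Merle \cite{GuLM}, Raibaut \cite{Rai} and Nguyen--Takeuchi \cite{NT} defined a \emph{motivic Milnor fiber} $S_{f,0,c}$. The values for which it is not zero form the \emph{motivic bifurcation set} $\Bmot$. In \cite[Theorem 3.9]{CR}, Cassou-Nogu\`es and Raibaut give a recursive formula for $S_{f,0,c}$ in terms of Newton polygons, with no hypothesis of convenience or non-degeneracy. Their proof sorts arcs by orders and angular components, and sums the resulting series case by case. In \cite[Theorems 4.7 and 4.10]{CR} they obtain, for a pencil with isolated singularities,
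\[\Btop=\Bmot=\BNew,\]
where the last set is computed by the Newton algorithm. That proof uses the recursive formula, a Kouchnirenko type formula, the L\^e--Ramanujam theorem, Zariski pairs, and explicit cancellations in the Grothendieck ring.

In this article we prove both results from one observation: a Newton map is an \'etale chart at a point of a toric modification (Lemma \ref{lem:etale}). The recursive formula (Theorem \ref{thm:formula}) then comes from grouping the terms of the usual formula on a resolution, and its coefficients are found by counting curves and double points in a chain. For the bifurcation sets (Theorem \ref{thm:bif}), we blow up the base points of the pencil. The Newton conditions say that the fiber over $c$ is transverse to the exceptional curve (Proposition \ref{prop:dictionary}). If it is, the formula for $S_{f,0,c}$ has no terms. If it is not, an identity between intersection numbers shows that the Milnor number jumps (Proposition \ref{prop:jump}). The two proofs are independent. They use neither equisingularity theory nor any result of \cite{CR}.

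The tools are classical. The geometric reading of the Newton algorithm can be found in \cite{CV}. Toric computations of motivic Milnor fibers appear in \cite{St,BN,NT} for non-degenerate functions, and in \cite{Le} for a plane curve. Our transverse values are the generic values of L\^e and Weber \cite{LW}. The statement of Proposition \ref{prop:jump} is known, even on normal surfaces (see \cite[Theorem 4]{DM} and the account there of the work of Bondil and L\^e); we include a direct proof. For a denominator which is a power of a coordinate times a unit, the link between atypical values and Newton polygons is due to Artal Bartolo, Luengo and Melle-Hern\'andez \cite{ALM}.

We depart from \cite{CR} on one point. There, multiple roots of a face polynomial are tested only for values which cancel no vertex of the face. With this restriction the equality $\BNew=\Btop$ fails (Example \ref{ex}), so we prove it with the restriction removed. The other statements are unchanged.

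\section{Newton algorithm and toric modifications}

The field $\kk$ is algebraically closed of characteristic zero.

\begin{defn}
The \emph{Newton polygon} $\N(H)$ of a non-zero polynomial $H$ in $x,y$ consists of the vertices and compact edges of the convex hull of $\Supp(H)+\RR_{\geq0}^2$. For $v\in\RR_{\geq0}^2$ we put
\[m_H(v)=\min\{\langle v,\alpha\rangle : \alpha\in\Supp(H)\}.\]
If $v$ has positive coordinates, $H_v$ is the sum of the terms of $H$ which realize this minimum. If moreover $v=(p,q)$ is integral and primitive, $H_v$ is a monomial times a product of factors $y^p-\xi x^q$ with $\xi\in\kk^*$. These $\xi$ are the \emph{roots} of $H_v$. There are roots only when $v$ is the normal of an edge.
\end{defn}

\begin{defn}\label{def:newton}
Let $p,q$ be coprime positive integers, let $p',q'\geq0$ satisfy $pp'-qq'=1$, and let $\xi\in\kk^*$. The \emph{Newton map} $\sigma=\sigma(p,q,\xi)$ is the substitution
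\[x=\xi^{q'}x_1^p,\qquad y=x_1^q(y_1+\xi^{p'}).\]
The transform of $H$ is written $H_\sigma$, and similarly $H_\Sigma$ for a composition $\Sigma$ of Newton maps. After each substitution the new variables are again called $x,y$.
\end{defn}

\begin{notation}[see {\cite[Chapter 2]{Ful}}]
A \emph{regular subdivision} is a sequence of integral vectors
\[v_0=(1,0),\ v_1,\dots,v_s,\ v_{s+1}=(0,1)\qquad(s\geq1)\]
obtained from $(1,0),(0,1)$ by repeatedly inserting the sum of two neighbors. Neighbors have determinant $1$, and any finitely many rational rays of the quadrant occur in some regular subdivision.

Each insertion is the blow-up of a torus-fixed point, and the result is a toric modification $W\to\Aff^2$. The vector $v_i$ gives a curve $E_i\subset W$. The curves $E_0$ and $E_{s+1}$ are the strict transforms of $x=0$ and $y=0$, and the chain $E_1\cup\dots\cup E_s$ is the fiber over the origin. We put $z_i=E_i\cap E_{i+1}$ and, for $1\leq i\leq s$, $O_i=E_i\setminus\{z_{i-1},z_i\}$.

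If $v_i=(p,q)$ and $v_{i+1}=(q',p')$, the chart centered at $z_i$ is
\begin{equation}\label{eq:chart}
x=u^pw^{q'},\qquad y=u^qw^{p'},\qquad E_i=\{u=0\},\quad E_{i+1}=\{w=0\}.
\end{equation}
In it, the monomial with exponent $\alpha$ becomes $u^{\langle v_i,\alpha\rangle}w^{\langle v_{i+1},\alpha\rangle}$. Hence, for $1\leq i\leq s$,
\begin{equation}\label{eq:edge}
H=u^{m_H(v_i)}\bigl(H_{v_i}(w^{q'},w^{p'})+u(\cdots)\bigr).
\end{equation}
Since $y^p/x^q=w$, the zeros of $H_{v_i}(w^{q'},w^{p'})$ on $O_i$ are the roots of $H_{v_i}$, with the same multiplicities. Likewise, if no edge of $\N(H)$ has its normal strictly between $v_i$ and $v_{i+1}$, then $H_{v_i+v_{i+1}}$ is a monomial and
\begin{equation}\label{eq:vertex}
H=H_{v_i+v_{i+1}}\cdot(\text{a function equal to $1$ at $z_i$}).
\end{equation}
\end{notation}

\begin{lem}\label{lem:etale}
Let $v_i=(p,q)$ with $1\leq i\leq s$. Near the origin, $\sigma(p,q,\xi)$ factors through $W$ by an \'etale map. This map sends the origin to the point $w=\xi$ of $O_i$ and pulls $E_i$ back to $x_1=0$.
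\end{lem}

\begin{proof}
Changing $(p',q')$ in \eqref{eq:chart} multiplies $u$ by a power of $w$, which is a change of coordinates on $w\neq0$. So we may use the pair of Definition \ref{def:newton}. Put
\[t=1+\xi^{-p'}y_1,\qquad u=x_1t^{-q'},\qquad w=\xi t^p.\]
Substitution in \eqref{eq:chart} gives $\sigma(p,q,\xi)$. The Jacobian determinant of $(u,w)$ at the origin is $p\,\xi^{1-p'}\neq0$.
\end{proof}

\section{Motivic setting}

\subsection{Grothendieck rings}
We work in the ring $\mgg$ of \cite[\S2]{GuLM}. It is generated by the classes of varieties with a good $\Gm$-action and a map to $\Gm$ which is homogeneous of positive weight, and the class $\LL$ of the affine line is inverted. Besides additivity we use two of its defining relations. A class does not change when the action is replaced by a positive power of itself. Passing to a line bundle with a linear lift of the action multiplies a class by $\LL$.

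For $d>0$, let $[u^d]$ be the class of $u^d\colon\Gm\to\Gm$ with the action by multiplication. For $v=(p,q)$, let $\rho_v$ be the action $\lambda\cdot(x,y)=(\lambda^px,\lambda^qy)$ on $\Gm^2$.

\begin{lem}\label{lem:monomial}
Let $\lambda_0\in\kk^*$ and $(a,b),v\in\mathbb Z^2$ with $\langle v,(a,b)\rangle>0$. Then
\[[\lambda_0x^ay^b\colon\Gm^2\to\Gm,\ \rho_v]=(\LL-1)[u^{\gcd(a,b)}].\]
In particular this class does not depend on $v$.
\end{lem}

\begin{proof}
After a monomial change of coordinates and a rescaling, the map is $(u,w)\mapsto u^{\gcd(a,b)}$ and the action has positive weight on $u$. The torus is a line bundle over the $u$-line $\Gm$, with its zero section removed.
\end{proof}

\subsection{Rational series and arcs}
A series is \emph{rational} if it is an $\mgg$-linear combination of finite products of series $\LL^eT^j/(1-\LL^eT^j)$ with $j>0$. The linear map $\lim_{T\to\infty}$ sends a product of $r$ such factors to $(-1)^r$. The group $\Gm$ acts on arcs by $\varphi(t)\mapsto\varphi(\lambda t)$. A set of arcs in $\Aff^2$ determined by its $m$-jets has as measure the class of these jets times $\LL^{-2m}$.

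\section{Motivic Milnor fibers at an indeterminacy point}

\subsection{Setting}
Let $P,Q\in\kk[x,y]$ vanish at the origin, and put $f=P/Q$ and $I=\{P=Q=0\}$. Any other point of $I$ is brought to the origin by a translation. For a value $c\in\PP^1$ we write
\[(F,G)=(P-cQ,Q)\ \text{ if }c\neq\infty,\qquad (F,G)=(Q,P)\ \text{ if }c=\infty,\qquad g=F/G.\]
We assume that $F$ and $G$ are not zero, so that they have Newton polygons. They may have common factors.

\subsection{Topological point of view}
Let $\kk=\CC$ and let $B_\varepsilon$ be a small open ball around the origin. The map $f\colon B_\varepsilon\setminus I\to\PP^1$ is a locally trivial fibration over a small punctured disc around $c$ \cite{GLM98,GLM01}. Its fiber $\Phi_c$ is the \emph{Milnor fiber}. The value $c$ is \emph{typical} if the map is a trivial fibration over a whole disc around $c$, and $\Btop$ is the set of the other values. We write $\mu$ for the Milnor number at the origin, and $\mu_\gen$ for its value on a general member of the pencil.

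\begin{thm}[\cite{GLM01}]\label{thm:euler}
If $P$ and $Q$ have no common factor and the origin is an isolated critical point of $F$, then $\chi(\Phi_c)=\mu_\gen-\mu(F)$.
\end{thm}

\subsection{Motivic point of view}

\begin{defn}
Let $\omega=x^e\,dx\wedge dy$ with $e\geq0$, where $e=0$ unless $x$ divides both $P$ and $Q$. For positive integers $n$ and $\delta$, let $X_n^\delta$ be the set of arcs $\varphi$ centered at the origin such that $\ord g(\varphi)=n$ and $\ord G(\varphi)\leq n\delta$. It is mapped to $\Gm$ by the leading coefficient of $g(\varphi)$. We put
\[Z^\delta_\omega(T)=\sum_{n\geq1}\Bigl(\int_{X_n^\delta}\LL^{-\ord\omega}\Bigr)T^n,\qquad S_{f,0,c}=-\lim_{T\to\infty}Z^\delta_\omega(T)\quad(\delta\gg0),\]
and $\Bmot=\{c\in\PP^1: S_{f,0,c}\neq0\}$.
\end{defn}

\begin{notation}
A \emph{resolution} of $(F,G)$ is a non-empty sequence $h\colon Y\to\Aff^2$ of blow-ups of points over the origin such that, along $h^{-1}(0)$, the curve $B=h^{-1}(FG=0)$ has simple normal crossings and $g$ is a morphism to $\PP^1$. Let $n_E$ be the order of $g$ along a component $E$ of $B$.

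For $E\subset h^{-1}(0)$, let $E^\circ$ be the set of points of $E$ where $B$ is smooth, and let $U_E$ be the normal bundle of $E$ over $E^\circ$ minus its zero section. For a double point $z\in E\cap E'$ of $B$, let $U_z$ be the product of the two punctured normal lines at $z$. The group $\Gm$ acts on $U_E$ and $U_z$ by scaling the normal directions, and the leading term of $g$ maps them to $\Gm$.
\end{notation}

The next statement is the standard formula on a resolution \cite[Proposition 3.8]{GuLM}, applied to rational functions as in \cite{Rai,NT}.

\begin{thm}\label{thm:resolution}
For $\delta$ large enough, $Z_\omega^\delta(T)$ is rational and its limit depends neither on $\delta$ nor on $\omega$. For every resolution,
\begin{equation}\label{eq:resolution}
S_{f,0,c}=\sum_{\substack{E\subset h^{-1}(0)\\ n_E>0}}[U_E]\;-\sum_{\substack{z\in E\cap E'\cap h^{-1}(0)\\ n_E>0,\ n_{E'}>0}}[U_z].
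\end{equation}
\end{thm}

\begin{proof}
We recall the argument, to show that $\omega$ plays no role. The divisor of $h^*\omega$ is supported in $B$. Let $\kappa_E-1$ and $N_E$ be the orders of $h^*\omega$ and of $G$ along $E$, and put $t_E=\LL^{-\kappa_E}T^{n_E}$. We apply the change of variables formula \cite{DL99}.

If $n_E>0$ and $\delta$ is large, the arcs centered on $E^\circ$ contribute $[U_E]\sum_{k\geq1}t_E^k$, whose limit is $-[U_E]$. If $n_E\leq 0$ they contribute nothing.

As $g$ is a morphism, a double point $z$ contributes only if, say, $n_E>0$ and $n_{E'}\geq0$. It then gives $[U_z]\sum t_E^kt_{E'}^{k'}$, summed over $k,k'\geq1$ with
\[kN_E+k'N_{E'}\leq\delta\,(kn_E+k'n_{E'}).\]
If $n_{E'}>0$, this condition is automatic for large $\delta$ and the limit is $[U_z]$. If $n_{E'}=0$, then $N_{E'}>0$ because $E'\subset B$. The condition then defines a half-open cone, over which the sum is rational with limit $0$ \cite[Lemma 2.10]{GuLM}.
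\end{proof}

\begin{rem}\label{rem:euler}
Two comments on this formula.
\begin{enumerate}
\item In \cite{Rai,CR} the arcs are first measured on the closure of the graph of $f$. Blow up $Y$ until the Jacobian ideal of its map to that closure is locally principal. This ideal is supported in $B$, so only the exponents $\kappa_E$ change, and the limit is the same.
\item Let $\kk=\CC$, and take in \eqref{eq:resolution} the Euler characteristic of the fibers over $1\in\Gm$. The result is $\sum_{n_E>0}n_E\,\chi(E^\circ)$, which equals $\chi(\Phi_c)$ by the A'Campo formula for meromorphic germs \cite[Theorem 1]{GLM98}. Thus $\chi(\Phi_c)\neq0$ implies $S_{f,0,c}\neq0$.
\end{enumerate}
\end{rem}

\begin{notation}
The normals of the edges of $\N(F)$ and $\N(G)$ cut the open quadrant into a set $\E_c$ of rays and open two-dimensional cones. On each $C\in\E_c$ the forms $F_v$ and $G_v$ are constant; we call them $F_C$ and $G_C$. The function
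\[n=m_F-m_G\]
is linear on the closure $\overline C$. We call $C$ \emph{positive} if $n>0$ on $\overline C\setminus\{0\}$. If $v\in C$ is integral and $n(v)>0$, we put
\[M_C=\bigl[F_C/G_C\colon\Gm^2\setminus\{F_CG_C=0\}\to\Gm,\ \rho_v\bigr].\]
This class does not depend on $v$; in dimension two this is Lemma \ref{lem:monomial}. For a ray $C$ with primitive vector $(p,q)$, let $R_C$ be the set of roots of $F_CG_C$, and write $\sigma(C,\xi)=\sigma(p,q,\xi)$. We put $f_\sigma=P_\sigma/Q_\sigma$.

Finally, let $A_h=[u^a]$ if $y\nmid FG$ and $g(x,0)$ has order $a>0$ at $x=0$, and let $A_h=0$ otherwise. Define $A_v$ in the same way, with $x$ and $y$ exchanged.
\end{notation}

\begin{thm}\label{thm:formula}
For every form $\omega$ as above and $\delta$ large enough, the series $Z^\delta_\omega(T)$ is rational, and
\begin{equation}\label{eq:formula}
S_{f,0,c}=A_h+A_v-\sum_{\substack{C\in\E_c\\ C\text{ positive}}}(-1)^{\dim C}M_C+\sum_{\substack{C\in\E_c\\ \dim C=1}}\ \sum_{\xi\in R_C}S_{f_{\sigma(C,\xi)},0,c}.
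\end{equation}
\end{thm}

Rationality is part of Theorem \ref{thm:resolution}. To obtain the formula we apply \eqref{eq:resolution} to a resolution which begins with a toric modification. The details, and the base cases of the recursion, are in section \ref{sec:proof}.

\begin{rem}
This is \cite[Theorem 3.9]{CR} with its coefficients written out. The coefficient $\varepsilon_C$ of that theorem is $(-1)^{\dim C}$ if $C$ is positive and $0$ otherwise. The cone $C_h$ adjacent to $(0,1)$ is listed separately there. If $y\nmid FG$, then $n(0,1)=0$, so $C_h$ is not positive and its term is $A_h$. If $y\mid FG$, then $A_h=0$ and $C_h$ behaves like the other cones. The same holds for the cone $C_v$ adjacent to $(1,0)$. When $C_h=C_v$, this cone is counted once.
\end{rem}

\section{Comparison of bifurcation sets}\label{sec:bif}

In this section $P$ and $Q$ have no common factor.

\begin{notation}
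Let $\Sigma$ be a composition of Newton maps, possibly empty, and let $\bc$ be an indeterminate. Let $\N_\Sigma$ be the Newton polygon of $(P-\bc Q)_\Sigma$. It is the polygon of $\Supp(F_\Sigma)\cup\Supp(G_\Sigma)$. For a face $\gamma$ of $\N_\Sigma$, let $F_\gamma$ be the sum of the terms of $F_\Sigma$ lying on $\gamma$. The value $c$ \emph{cancels} a vertex $\alpha$ if $F_\alpha=0$.

For an edge $\gamma$ with primitive normal $(p,q)$ and for $\xi\in\kk^*$, let $\nu_c(\xi)$ be the multiplicity of $y^p-\xi x^q$ in $F_\gamma$; it is infinite if $F_\gamma=0$. Put $\nu(\xi)=\min_c\nu_c(\xi)$, and call $\xi$ a \emph{fixed root} if $\nu(\xi)\geq1$. The \emph{Newton algorithm of the pencil} starts from the empty composition and repeatedly applies the maps $\sigma(p,q,\xi)$ given by the fixed roots. The compositions it produces are its \emph{stages}.
\end{notation}

\begin{defn}\label{def:generic}
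A value $c\in\PP^1$ is \emph{Newton non-generic} if one of the following holds at some stage.
\begin{itemize}
\item[(N1)] The value $c$ cancels a vertex which is on neither coordinate axis.
\item[(N2)] The value $c$ cancels a vertex which is on a coordinate axis and on an edge $\gamma$, and $F_\gamma$ has no term at distance $1$ from that axis.
\item[(N3)] For some edge and some $\xi\in\kk^*$, we have $\nu_c(\xi)>\max(\nu(\xi),1)$.
\end{itemize}
These values form the \emph{Newton bifurcation set} $\BNew$. The other values are \emph{Newton generic}.
\end{defn}

\begin{rem}
These are the three conditions of \cite[Definition 4.4]{CR}, except that (N3) is imposed there only when $c$ cancels no vertex of the edge. The analogous definition in \cite[\S1.1]{CR21} has no such restriction.

Allowing arbitrary compositions $\Sigma$ would change nothing. By \eqref{eq:edge} and Lemma \ref{lem:etale}, a Newton map which does not come from a fixed root turns $(P-\bc Q)_\Sigma$ into a power of $x$ times a unit. From then on the polygon is a single vertex on an axis, and none of the conditions applies.
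\end{rem}

\begin{defn}
On a surface obtained by blow-ups over the origin, a \emph{base point} is a point at which all members of the pencil still vanish after division by their common factor. Let $\pi\colon Y\to\Aff^2$ be obtained by blowing up the base points over the origin until none is left. This process is finite, and its result does not depend on the order. Let $D$ be the reduced curve $\pi^{-1}(0)$. Near $D$ the function $f$ is a morphism to $\PP^1$, and we denote by $\Gamma_c$ its fiber over $c$, as a divisor.

The value $c$ is \emph{transverse} if the local intersection number $(\Gamma_c\cdot D)_z$ is $1$ at every point $z\in\Gamma_c\cap D$. In other words, both curves are smooth at these points and cross transversally.
\end{defn}

All but finitely many values are transverse. Indeed, it suffices to exclude the values of $f$ at the double points of $D$ and the critical values of its restrictions to the components of $D$.

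\begin{prop}\label{prop:dictionary}
A value is Newton generic if and only if it is transverse.
\end{prop}

\begin{proof}
We show along the way that each stage $\Sigma$ gives \'etale coordinates at a base point, where the exceptional curve is $x=0$, or is empty if $\Sigma$ is empty. This is clear for the empty stage. Consider a stage for which it holds. \'Etale maps commute with blow-ups and preserve local intersection numbers, so we may compute in these coordinates.

The common factor of the pencil is $x^N$, with $N=0$ only for the empty stage. Hence the last vertex of $\N_\Sigma$ is on the $x$-axis. The first vertex is $(N,b)$, with $b\geq1$ because the origin is a base point.

Blow up the origin, and then torus-fixed base points as long as there are any. This gives a regular subdivision. By \eqref{eq:chart}, a point $z_i$ is a base point exactly when no vertex of $\N_\Sigma$ minimizes both $v_i$ and $v_{i+1}$, that is, when the normal of an edge lies strictly between them. So in the end the normal of each edge $\gamma$ is one of the $v_i$, and we write $O_\gamma=O_i$. The complement of the $O_\gamma$ in the chain $E_1\cup\dots\cup E_s$ has one connected component $T_\alpha$ for each vertex $\alpha$. We examine these two kinds of sets.

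\smallskip
\emph{Edges.} By \eqref{eq:edge}, the base points on $O_\gamma$ are the fixed roots. By Lemma \ref{lem:etale}, the next stages give coordinates of the required kind at these points. At any other point $\xi$ of $O_\gamma$, formula \eqref{eq:edge} gives $(\Gamma_c\cdot D)_\xi=\nu_c(\xi)$. Transversality therefore fails at $\xi$ exactly when (N3) holds there.

At a fixed root, (N3) says that $c$ cancels the first vertex of the next polygon. This vertex has height $\nu(\xi)\geq1$ and positive abscissa, so this case of (N3) is a case of (N1).

\smallskip
\emph{Vertices.} Divide the members of the pencil by the monomial with exponent $\alpha$. They become regular near $T_\alpha$, and on $T_\alpha$ each is constant, equal to its coefficient at $\alpha$. So $T_\alpha$ contains no base point. The fiber $\Gamma_c$ contains $T_\alpha$ if $c$ cancels $\alpha$, and misses it otherwise. Suppose that $c$ cancels $\alpha$.

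If $\alpha$ is on neither axis, then $T_\alpha$ contains a double point of $D$. Indeed, either $\alpha$ lies between two edges, or it is the first vertex with $N>0$, in which case $E_0$ is exceptional and $z_0\in T_\alpha$. Transversality fails, and (N1) holds.

Now let $\alpha$ be on the $x$-axis, and let $(p,q)$ be the primitive normal of its edge $\gamma$.
\begin{itemize}
\item If $p>1$, then $(p,q)$ and $(0,1)$ are not neighbors, so $T_\alpha$ contains a double point of $D$ and transversality fails. Also $\gamma$ has no lattice point of height $1$, so (N2) holds.
\item If $p=1$, the vector $(1,q)$ was inserted as $(1,q-1)+(0,1)$. No normal lies between it and $(0,1)$, so nothing was inserted there afterwards. Thus $T_\alpha=\{z_s\}$, a smooth point of $D$. In the chart $x=u$, $y=u^qw$, the number $(\Gamma_c\cdot D)_{z_s}$ is the least exponent of $y$ in $F_\gamma$. It exceeds $1$ exactly when (N2) holds.
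\end{itemize}
A vertex on the $y$-axis occurs only at the empty stage, and is treated symmetrically.

\smallskip
The successive stages blow up all the base points and nothing else. Hence the algorithm is finite, and every point of $D$ has been examined at some stage.
\end{proof}

From now until the end of this section, $\kk=\CC$.

\begin{prop}\label{prop:jump}
If the curve $F=0$ is reduced at the origin, then $\mu(F)\geq\mu_\gen$, with equality if and only if $c$ is transverse.
\end{prop}

\begin{proof}
Near $D$, the divisor of $F\circ\pi$ is $A+\Gamma_c$, where $A$ is the fixed part of the pencil and does not depend on $c$. Write $\Gamma_c=\widetilde F+Z$, with $\widetilde F$ the strict transform and $Z\geq0$ supported in $D$. Let $K$ be the relative canonical divisor of $\pi$.

Let $E_j^*$ be the total transform of the curve created by the $j$-th blow-up, and let $m_j$ be the multiplicity of the strict transform of $F=0$ at its center. Then $A+Z=\sum m_jE_j^*$ and $K=\sum E_j^*$, and the $E_j^*$ are pairwise orthogonal with square $-1$. Therefore
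\[\sum m_j(m_j-1)=(K-A-Z)\cdot(A+Z),\qquad \widetilde F\cdot D=-D\cdot(A+Z).\]
We use the formulas of Milnor \cite[Theorem 10.5]{Mil} and of M.~Noether \cite[\S6.5]{Wall},
\[\mu(F)=2\delta(F)-r+1,\qquad 2\delta(F)=\sum m_j(m_j-1)+2\delta(\widetilde F).\]
Here $r$ is the number of branches of $F=0$, and $\delta(\widetilde F)$ is the sum of the delta invariants of $\widetilde F$ along $D$. They give
\[\mu(F)=1+(K+D-A-Z)\cdot(A+Z)+\theta,\qquad \theta=2\delta(\widetilde F)+\widetilde F\cdot D-r.\]

A component $E$ of $Z$ misses every other fiber $\Gamma_{c'}$. Hence $A\cdot E=-\Gamma_{c'}\cdot E=0$, and so $Z\cdot E=-\widetilde F\cdot E$. Put $\mu_0=1+(K+D-A)\cdot A$, which does not depend on $c$. Expanding, we obtain
\begin{equation}\label{eq:jump}
\mu(F)-\mu_0=K\cdot Z+(D-Z_\red)\cdot Z+(Z-Z_\red)\cdot\widetilde F+\theta.
\end{equation}

All four terms are non-negative. The second and third are products of effective divisors without common component. For the fourth, each of the $r$ branches meets $D$. For the first, note that a $(-1)$-curve $E$ of $D$ is one of the $E_j^*$. Then $-A\cdot E$ is the multiplicity of the pencil at the $j$-th base point, which is positive, so $E$ is not a component of $Z$. Every component $E$ of $Z$ thus has $K\cdot E=-2-E^2\geq0$.

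The curve $D$ is connected and contains a $(-1)$-curve. So if $Z\neq0$, some component of $Z$ meets a component of $D$ outside $Z$, and the second term is positive. If $Z=0$, only $\theta$ remains. It vanishes exactly when $\widetilde F$ is smooth along $D$ and each branch has intersection number $1$ with $D$. Hence \eqref{eq:jump} vanishes exactly when $c$ is transverse. As a general value is transverse, $\mu_0=\mu_\gen$.
\end{proof}

\begin{thm}\label{thm:bif}
Let $P,Q\in\CC[x,y]$ vanish at the origin and have no common factor. Assume that the origin is a smooth point or an isolated critical point of $aP+bQ$ for all $(a,b)\neq(0,0)$. Then
\[\Btop=\Bmot=\BNew.\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:dictionary}, it suffices to show that $\Btop$ and $\Bmot$ both consist of the non-transverse values.

Let $c$ be transverse. On $Y$, the curve $FG=0$ is the union of $D$, $\Gamma_c$ and the polar curve of $g$. It has normal crossings at every point of $D$ where $g\neq\infty$. We therefore get a resolution by blowing up only over poles of $g$. No exceptional curve of this resolution has $n_E>0$, so both sums in \eqref{eq:resolution} are empty and $S_{f,0,c}=0$.

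Next take $\varepsilon$ so small that, in $\overline B_\varepsilon\setminus\{0\}$, the curve $F=0$ is smooth, misses $G=0$ and is transverse to the boundary sphere. The map $f\colon\pi^{-1}(\overline B_\varepsilon)\to\PP^1$ is proper. Along $\Gamma_c$ it is a submersion, and so are its restrictions to $D$ and to the boundary. By Ehresmann's theorem it is a product over a disc around $c$, compatibly with $D$ and the boundary. Removing these two sets shows that $c$ is typical.

Now let $c$ be non-transverse. By Proposition \ref{prop:jump} and Theorem \ref{thm:euler}, $\chi(\Phi_c)<0$. Hence $S_{f,0,c}\neq0$ by Remark \ref{rem:euler}. If $c$ were typical, $\Phi_c$ would be diffeomorphic to the fiber over $c$ itself. That fiber is a union of punctured discs and has Euler characteristic $0$. So $c$ is not typical.
\end{proof}

\begin{example}\label{ex}
Let $P=y(y-x)^2+x^4$ and $Q=x^3+y^4$. The polygon of $P-\bc Q$ has one edge, from $(0,3)$ to $(3,0)$. Its polynomial is $x^3\bigl(w(w-1)^2-\bc\bigr)$ with $w=y/x$. There is no fixed root, so the algorithm has a single stage. Condition (N3) holds for $c=0$ and $c=4/27$, and (N2) holds for $c=\infty$. The corresponding members have singularities $D_5$, $D_5$ and $E_6$, and all other members have a singularity $D_4$. So Theorem \ref{thm:bif} applies, and the three bifurcation sets are $\{0,4/27,\infty\}$.

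The value $0$ cancels the vertex $(3,0)$, but the term $x^2y$ survives, so neither (N1) nor (N2) holds. If (N3) were tested only for values cancelling no vertex, $0$ would be Newton generic, although $\mu(P)=5>4=\mu_\gen$.
\end{example}

\section{Proof of Theorem \ref{thm:formula}}\label{sec:proof}

We return to an arbitrary field $\kk$, and allow $F$ and $G$ to have common factors.

\subsection{Choice of a resolution}
Choose a regular subdivision which contains the rays of $\E_c$ and, in each two-dimensional cone where $n$ changes sign, the ray on which $n$ vanishes. Then $n(v_i)\,n(v_{i+1})\geq0$ for all $i$. Let $W$ be the associated toric modification. If $v_i$ spans a ray $C\in\E_c$ and $\xi\in R_C$, we call the point $w=\xi$ of $O_i$ a \emph{root point}.

By \eqref{eq:edge} and \eqref{eq:vertex}, at every other point of the chain both $F$ and $G$ are monomials in the toric coordinates times units. The order of $g$ along $E_i$ is $n(v_i)$. So at these points the curve $FG=0$ has normal crossings, and $g$ is a morphism by the sign condition. We obtain a resolution of $(F,G)$ by blowing up over the root points only, at least once over each. We now sort the terms of \eqref{eq:resolution}.

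\subsection{Contribution of the root points}
Pull back the blow-ups over the root point $(C,\xi)$ by the \'etale map of Lemma \ref{lem:etale}. The result is a resolution of $(F_\sigma,G_\sigma)$, where $\sigma=\sigma(C,\xi)$. It has the same exceptional curves, double points, normal bundles and leading terms. By Theorem \ref{thm:resolution}, the terms lying over this root point add up to $S_{f_\sigma,0,c}$. This gives the last sum in \eqref{eq:formula}.

\subsection{Contribution of the cones}
The remaining terms come from the curves $E_1,\dots,E_s$ and the points $z_0,\dots,z_s$. The set $E_i^\circ$ is $O_i$ minus its root points, with two possible additions: $z_s\in E_s^\circ$ if $y\nmid FG$, and $z_0\in E_1^\circ$ if $x\nmid FG$. We compute three kinds of pieces.

\begin{enumerate}
\item[(a)] Let $1\leq i\leq s$ with $n(v_i)>0$, and let $C\in\E_c$ contain $v_i$. Over $O_i$, the punctured normal bundle of $E_i$ has coordinates $(u,w)\in\Gm^2$. Formulas \eqref{eq:chart} identify it with the torus in $x,y$, and the scaling of $u$ with $\rho_{v_i}$. By \eqref{eq:edge}, the leading term of $g$ is $F_C/G_C$, and removing the root points removes $\{F_CG_C=0\}$. So the part of $U_{E_i}$ over $O_i$ contributes $+M_C$.

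\item[(b)] Let $n(v_i)>0$ and $n(v_{i+1})>0$, and let $C\in\E_c$ contain $v_i+v_{i+1}$. Both $E_i$ and $E_{i+1}$ lie in $F=0$, so $z_i$ is a double point. By \eqref{eq:chart} and \eqref{eq:vertex}, $U_{z_i}$ is the torus with the action $\rho_{v_i+v_{i+1}}$ and the map $F_C/G_C$. It contributes $-M_C$.

\item[(c)] Suppose that $y\nmid FG$. The chart at $z_s$ is $x=u$, $y=u^qw$. In it $g$ is $u^a$ times a unit, where $a=n(v_s)$ is the order of $g(x,0)$. If $a>0$, the fiber of $U_{E_s}$ over $z_s$ contributes $[u^a]$. So $z_s$ gives $A_h$, and in the same way $z_0$ gives $A_v$.
\end{enumerate}

A ray $C$ of $\E_c$ contains exactly one $v_i$. By (a) it contributes $M_C$ if it is positive, and nothing otherwise.

Let $C$ be two-dimensional, and let $v_j,\dots,v_l$ be the vectors in $\overline C$. As $n$ is linear on $\overline C$, the indices $i\in\{j,\dots,l\}$ with $n(v_i)>0$ form an interval $J$, which is empty or contains $j$ or $l$. By (a), each element of $J\setminus\{j,l\}$ gives $+M_C$. By (b), each pair of consecutive elements of $J$ gives $-M_C$. If $J$ contains both $j$ and $l$, which means that $C$ is positive, the pairs outnumber these elements by one and the total is $-M_C$. Otherwise the two numbers are equal and the total is $0$. This proves \eqref{eq:formula}.\qed

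\subsection{Base cases}

\begin{prop}
After finitely many applications of \eqref{eq:formula}, one is left with pairs for which $FG=0$ has normal crossings at the origin. For such a pair, choose formal coordinates in which $F=x^ay^b\cdot(\mathrm{unit})$ and $G=x^{a'}y^{b'}\cdot(\mathrm{unit})$. Then
\[
S_{f,0,c}=
\begin{cases}
[u^{a-a'}] & \text{if } a>a' \text{ and } b=b'=0,\\
[u^{b-b'}] & \text{if } b>b' \text{ and } a=a'=0,\\
(1-\LL)\,[u^{\gcd(a-a',\,b-b')}] & \text{if } a>a' \text{ and } b>b',\\
0 & \text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
Consider the points infinitely near the origin, the origin included, at which the reduced total transform of $FG=0$ does not have normal crossings. By embedded resolution of curves, there are finitely many. By Lemma \ref{lem:etale}, the points attached to $(F_\sigma,G_\sigma)$ are among them, and do not include the origin. So their number drops at each step until it is zero.

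The right-hand side of \eqref{eq:resolution} depends only on $F$ and $G$ in the completed local ring, so the computation above can be done in formal coordinates. In the chosen ones, $\E_c$ has a single cone and no ray. The values follow from \eqref{eq:formula} and Lemma \ref{lem:monomial}.
\end{proof}

Both families of base cases treated in \cite{CR} have normal crossings, so they are covered by this proposition.

\begin{thebibliography}{99}

\bibitem{ALM} E.~Artal Bartolo, I.~Luengo and A.~Melle-Hern\'andez. High-school algebra of the theory of dicritical divisors: atypical fibres for special pencils and polynomials. arXiv:1408.0743.

\bibitem{BN} E.~Bultot and J.~Nicaise. Computing motivic zeta functions on log smooth models. arXiv:1610.00742.

\bibitem{CR21} P.~Cassou-Nogu\`es and M.~Raibaut. Newton transformations and motivic invariants at infinity of plane curves. \emph{Math. Z.} 299 (2021), 591--669.

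\bibitem{CR} P.~Cassou-Nogu\`es and M.~Raibaut. Local motivic invariants of rational functions in two variables. arXiv:2407.10210.

\bibitem{CV} P.~Cassou-Nogu\`es and W.~Veys. The Newton tree: geometric interpretation and applications to the motivic zeta function and the log canonical threshold. \emph{Math. Proc. Cambridge Philos. Soc.} 159 (2015), 481--515.

\bibitem{DM} F.~Delgado and H.~Maugendre. Pencils and critical locus on normal surfaces. arXiv:1601.01647.

\bibitem{DL98} J.~Denef and F.~Loeser. Motivic Igusa zeta functions. \emph{J. Algebraic Geom.} 7 (1998), 505--537.

\bibitem{DL99} J.~Denef and F.~Loeser. Germs of arcs on singular algebraic varieties and motivic integration. \emph{Invent. Math.} 135 (1999), 201--232.

\bibitem{Ful} W.~Fulton. \emph{Introduction to toric varieties}. Ann. of Math. Studies 131, Princeton University Press, 1993.

\bibitem{GuLM} G.~Guibert, F.~Loeser and M.~Merle. Iterated vanishing cycles, convolution, and a motivic analogue of a conjecture of Steenbrink. \emph{Duke Math. J.} 132 (2006), 409--457.

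\bibitem{GLM98} S.~M.~Gusein-Zade, I.~Luengo and A.~Melle-Hern\'andez. Zeta functions of germs of meromorphic functions, and the Newton diagram. \emph{Funktsional. Anal. i Prilozhen.} 32 (1998), no.~2, 26--35.

\bibitem{GLM01} S.~M.~Gusein-Zade, I.~Luengo and A.~Melle-Hern\'andez. Bifurcations and topology of meromorphic germs. In \emph{New developments in singularity theory (Cambridge, 2000)}, Kluwer, 2001, 279--304. See also arXiv:math/9905127.

\bibitem{LW} D.~T.~L\^e and C.~Weber. \'Equisingularit\'e dans les pinceaux de germes de courbes planes et $C^0$-suffisance. \emph{Enseign. Math.} 43 (1997), 355--380.

\bibitem{Le} Q.~T.~L\^e. Motivic Milnor fibers of plane curve singularities. \emph{Vietnam J. Math.} 46 (2018).

\bibitem{Mil} J.~Milnor. \emph{Singular points of complex hypersurfaces}. Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem{NT} T.~T.~Nguyen and K.~Takeuchi. Meromorphic nearby cycle functors and monodromies of meromorphic functions (with an appendix by T.~Saito). \emph{Rev. Mat. Complut.} 36 (2023), 663--705.

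\bibitem{Rai} M.~Raibaut. Motivic Milnor fibers of a rational function. \emph{Rev. Mat. Complut.} 26 (2013), 705--734.

\bibitem{St} J.~H.~M.~Steenbrink. Motivic Milnor fibre for nondegenerate function germs on toric singularities. arXiv:1310.6914.

\bibitem{Wall} C.~T.~C.~Wall. \emph{Singular points of plane curves}. London Math. Soc. Student Texts 63, Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
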